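# The exact price of adaptation in circular deconvolution under unknown error distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a circular density from $n$ noisy observations when the error law is known only through an independent sample of size $m$. For general ellipsoids and weighted quadratic losses, we determine up to constants, for all $n$ and $m$, the smallest loss with which an estimator can adapt to any prescribed family of smoothness classes. A data-driven block thresholding estimator attains this loss without knowing the decay of the error's Fourier coefficients, and no estimator does better even if the decay is known. In particular, we obtain a necessary and sufficient condition for minimax adaptation over all ellipsoids. It holds for ordinary smooth errors, whatever the relation between $n$ and $m$. For errors whose squared Fourier coefficients decay like $\exp(-|j|^{2a})$, it holds exactly when $a\le 1/4$.

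## 1. Introduction

Directions and times of day are naturally recorded as points on a circle, and the record is often blurred by a measurement error. When the law of this error is unknown, a calibration experiment may supply a second sample, consisting of errors alone. This paper asks how well one can then adapt to the unknown smoothness of the underlying density.

Identify the circle with $[0,1)$. Let $X$ and $\varepsilon$ be independent with densities $f$ and $\varphi$, so that $Y=X+\varepsilon \bmod 1$ has density $g=f*\varphi$. Writing $p_j=\int_0^1p(x)e^{-2\pi ijx}dx$, we have $g_j=f_j\varphi_j$. The data are two independent i.i.d. samples
$$Y_1,\dots,Y_n\sim g,\qquad \varepsilon_1,\dots,\varepsilon_m\sim\varphi ,$$
with empirical Fourier coefficients $\hat g_j$ and $\hat\varphi_j$. Following Johannes and Schwarz [16], we use the norm $\|h\|_\omega^2=\sum_{j\in\mathbb Z}\omega_j|h_j|^2$, the classes of densities
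$$\mathcal F_\gamma^r=\Big\{f:\sum_{j\in\mathbb Z}\gamma_j|f_j|^2\le r\Big\},\qquad \mathcal E_\lambda^d=\{\varphi:\ 1/d\le|\varphi_j|^2/\lambda_j\le d\ \ \forall j\},$$
and the maximal risk
$$\mathcal R(\tilde f;\gamma,\lambda)=\sup_{f\in\mathcal F_\gamma^r}\ \sup_{\varphi\in\mathcal E_\lambda^d}\mathbb E_{f,\varphi}\|\tilde f-f\|_\omega^2 .$$

Neumann [19] quantified the effect of estimating the error law. Adaptive procedures for $m\ge n$ were given by Efromovich [12] for super smooth errors, and by Cavalier and Hengartner [8] for ordinary smooth errors in a Gaussian model. For the real line, see Comte and Lacour [10] and Kappus and Mabon [18].

The main theorem of [16] covers both types of error and arbitrary $m$. It requires an extra assumption on $\lambda$, and it gives the minimax rate only under a further condition linking $\gamma$ and $\lambda$. Even for polynomial weights, its bound can exceed the minimax rate by a factor $m^{1/(8\log\log(m+20))}$. Johannes and Loizeau [15] later obtained, by aggregation, rates that are optimal in many configurations and lose at most a logarithmic factor otherwise. These are upper bounds, and they do not tell which losses are necessary.

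Some loss is known to be necessary in the Gaussian sequence model with a known, exponentially ill-posed operator (Tsybakov [20]; Cavalier, Golubev, Lepski and Tsybakov [7]). In that model, Golubev [13, 14] and Cavalier and Golubev [6] derived penalties with a logarithmic correction to the variance. These are the forerunners of the quantity $H_k$ below. For densities on the line with known errors of type $\exp(-|t|^{2a})$, the penalty of Comte, Rozenholc and Taupin [11] has the order of the variance when $a\le1/6$.

We settle the problem up to constants, in three steps.

1. We prove an oracle inequality that needs no assumption on the decay of $(\varphi_j)$ and none on $n$ and $m$ (Theorem 2.3). It implies the bound in the main theorem of [16], without the extra assumption made there.
2. We show that estimators depending on a single real parameter $A$ form a complete class. Any estimator is matched by one of them, up to a constant, on all ellipsoids simultaneously (Corollary 3.2).
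3. Our main result (Theorem 3.4) gives the exact price of adapting to an arbitrary family of ellipsoids, together with an estimator that attains it without knowing $\lambda$. Corollary 3.5 deduces a necessary and sufficient condition for minimax adaptation over all ellipsoids.

Block thresholding is a classical device (see Cai [5] and Cavalier and Tsybakov [9]), and conditioning on the error sample is used, for example, by Brenner Miguel, Johannes and Siebel [3]. The point specific to our construction is that blocks are formed inside level sets of the *estimated* variances. A badly estimated $\varphi_j$ then costs only the signal at frequency $j$, so we never need all coefficients to be estimated well at once. The lower bound for adaptation rests on the constrained risk inequality of Brown and Low [4].

Section 2 contains the minimax theory and the oracle inequality, and Section 3 treats adaptation. Both end with an illustration under classical smoothness assumptions. The proofs are collected in the Appendix.

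## 2. Minimax optimal estimation

Fix $r>1$, $d\ge1$ and $\Gamma\ge1$.

**Assumption A1.** The sequences $\omega,\gamma,\lambda$ are symmetric, strictly positive, and equal to $1$ at $j=0$ and $j=1$. The sequences $b_j:=\omega_j/\gamma_j$ and $\lambda_j$ are nonincreasing in $j\ge1$. Moreover, $\Lambda:=\sum_{j\in\mathbb Z}\lambda_j<\infty$ and $\inf_j\gamma_j\ge1/\Gamma$.

This is the basic assumption of [16]. The normalization $\gamma_1=1$ only changes $r$. The lower bound on $\gamma$ makes the ellipsoid bounded in $L^2$, which is also used in the proofs of [16].

Throughout, $c$ and $C$ are positive constants depending only on $r,d,\Gamma,\Lambda$, and $C_0$ is a numerical constant. Their values may vary between occurrences. We write $\|\cdot\|$ for the $L^2$, Euclidean or operator norm, according to the argument.

For $k\ge1$ and $A\in[1,\infty]$, put
$$w_j=\frac{\omega_j}{\lambda_j},\qquad V_k=\sum_{j=1}^kw_j,\qquad \Delta_k=\max_{1\le j\le k}w_j,\qquad H_k(A)=V_k+\Delta_k\log_+\frac{\Delta_k}{A},$$
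and let $V_0=\Delta_0=H_0=0$. Suppressing $n$ and $m$ in the notation, define
$$\rho_A=\sup_{k\ge1}\min\Big(b_k,\frac{H_k(A)}n\Big),\qquad \kappa=\sup_{j\ge1}b_j\min\Big(1,\frac1{m\lambda_j}\Big),\qquad \Psi_A(\gamma,\lambda)=\max(\rho_A,\kappa).$$
We abbreviate $\rho=\rho_\infty$ and $\Psi=\Psi_\infty$. Note that $1/n\le\Psi\le\Psi_A\le1$. We will use the identity
$$\rho_A=\min_{k\ge0}\max\big(b_{k+1},H_k(A)/n\big).\tag{2.1}$$
Here "$\le$" follows from monotonicity. For "$\ge$", take the least $k\ge0$ with $b_{k+1}\le\rho_A$, which satisfies $H_k(A)/n\le\rho_A$. Such a $k$ exists, since otherwise $w_j\ge\rho_A/\Gamma$ and $V_j\le n\rho_A$ for all $j$.

### Lower bounds

The next assumption is needed for lower bounds only.

**Assumption A2.** (i) The class $\mathcal E_\lambda^d$ contains a density bounded below by $1/2$.

(ii) For independent uniform signs $\sigma_j$ and all finitely supported real sequences $\theta$,
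$$\mathbb E\sup_x\Big|\sum_{j\ge1}\sigma_j\theta_j\cos(2\pi jx)\Big|\le\Big(\Gamma\sum_{j\ge1}\gamma_j\theta_j^2\Big)^{1/2}.$$

Both parts are weaker than their counterparts in [16]. Part (i) holds whenever $\mathcal E_\lambda^{d/4}$ is nonempty, because we may replace $\varphi$ by $(1+\varphi)/2$. Part (ii) holds if $\sum_{j\ge1}\gamma_j^{-1}\le\Gamma$, by the Cauchy–Schwarz inequality.

The Salem–Zygmund inequality [17, Chapter 6] bounds the left side of (ii) by $C_0(\log(N+1)\sum_j\theta_j^2)^{1/2}$ when $\theta$ is supported in $[1,N]$. Applying it on dyadic intervals shows that (ii) also holds with
$$\Gamma=C_0\sum_{i\ge0}(i+1)\max_{2^i\le j<2^{i+1}}\gamma_j^{-1}.$$
This is finite as soon as $\gamma_j\gtrsim(\log j)^{2+\delta}$ for some $\delta>0$.

**Theorem 2.1.** *Under Assumptions A1 and A2, for all $n,m\ge1$, every estimator satisfies $\mathcal R(\tilde f;\gamma,\lambda)\ge c\,\Psi(\gamma,\lambda)$.*

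The condition $\eta>0$ of [16, Theorem 2.1] is not required. The reason is that (2.1) involves $b_{k+1}$ rather than $b_k$, a difference that matters for rapidly varying weights.

### Upper bound

**Definition 2.2.** Let $\hat A\ge1$ be a constant or a function of the error sample. For $j\ge1$ put
$$\hat w_j=\frac{\omega_j}{|\hat\varphi_j|^2}\mathbf 1\{|\hat\varphi_j|^2\ge1/m\},\qquad \hat J=\Big\{j\ge1:\ \hat w_j>0,\ \sum_{i=1}^j\hat w_i\le n\Big\}.$$

(i) For $\ell\in\mathbb Z$, let
$$\hat J_\ell=\{j\in\hat J:2^\ell\le\hat w_j<2^{\ell+1}\},\qquad x_\ell=2\log_+(2^\ell/\hat A),\qquad D_\ell=\lfloor x_\ell\rfloor+1 .$$
List the finite set $\hat J_\ell$ in increasing order and cut it into consecutive blocks of nominal lengths $D_\ell,2D_\ell,4D_\ell,\dots$. The last block may be incomplete.

(ii) For a block $B\subset\hat J_\ell$ of nominal length $D_B$, let
$$\hat T_B=(\hat g_{j-j'})_{j,j'\in B},\qquad \tau_B=\big(104D_B+8x_\ell\|\hat T_B\|\big)/n .$$
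The block is *kept* if $\sum_{j\in B}|\hat g_j|^2\ge4\tau_B$.

(iii) The estimator $\hat f_{\hat A}$ has $j$th coefficient $\hat g_j/\hat\varphi_j$ if $|j|$ lies in a kept block. Its coefficient at $j=0$ is $1$, and all others vanish.

For a fixed $\varphi$, let $V_k^\varphi$ and $\Delta_k^\varphi$ be defined as $V_k$ and $\Delta_k$, with $|\varphi_j|^2$ in place of $\lambda_j$. Put $t_j=\min\{1,1/(m|\varphi_j|^2)\}$.

**Theorem 2.3.** *Let $\omega$ be symmetric and positive. Let $f$ and $\varphi$ be any densities with $G:=\|f*\varphi\|_\infty<\infty$ and $F:=\|f-1\|_\omega^2<\infty$. For all $n,m\ge1$ and every $k\ge0$ such that $\varphi_1,\dots,\varphi_k$ are nonzero,*
$$\mathbb E\|\hat f_{\hat A}-f\|_\omega^2\le C_0\Big\{\sum_{j>k}\omega_j|f_j|^2+\sum_{j\ge1}\omega_j|f_j|^2t_j+\frac{(G+F)V_k^\varphi}n+\frac{G\Delta_k^\varphi}n\,\mathbb E\log_+\frac{\Delta_k^\varphi}{\hat A}+\frac{G^2\,\mathbb E\hat A}n\Big\}.$$

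**Corollary 2.4.** *Under Assumption A1, for all $n,m\ge1$ and every constant $A\ge1$,*
$$\mathcal R(\hat f_A;\gamma,\lambda)\le C\{\Psi_A(\gamma,\lambda)+A/n\}.$$
*For $A=n\Psi(\gamma,\lambda)$ the right side is $2C\Psi(\gamma,\lambda)$. Hence $\Psi$ is the minimax rate when A2 also holds.*

**Remark 2.5.** The estimator $\hat f_1$ is fully data-driven, and its maximal risk is at most $C\Psi_1$. Theorem 3.7 of [16] gives, under an additional assumption, a bound of order
$$\min_k\max(b_k,\delta_k/n)+\kappa+\frac1n+\frac1m,\qquad \delta_k=2k\Delta_k\frac{\log(\Delta_k\vee(k+2))}{\log(k+2)},$$
where $k$ ranges over a restricted set. Since $H_k(1)\le2\delta_k$, identity (2.1) shows that $\Psi_1$ is at most twice this quantity.

### Illustration: Estimation of derivatives

The weights $\omega_j=|j|^{2s}$, $s\ge0$, correspond to estimating the $s$th derivative of $f$. We take $\gamma_j\asymp|j|^{2p}$ with $p>s$ (ordinary smooth, o) or $\gamma_j\asymp\exp(|j|^{2p})$ with $p>0$ (super smooth, s). Similarly, we take $\lambda_j\asymp|j|^{-2a}$ with $a>1/2$ (o) or $\lambda_j\asymp\exp(-|j|^{2a})$ with $a>0$ (s). The first letter of a label refers to $f$. Finitely many terms are adjusted so that A1 holds. In the illustrations, $d$ and $\Gamma$ are sufficiently large and constants may depend on the exponents.

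**Proposition 2.6.** *Assumption A2 holds in all four cases. For $n,m\ge2$ the minimax rate is of order*

- *[o-o]* $\ n^{-2(p-s)/(2p+2a+1)}+m^{-((p-s)\wedge a)/a}$;
- *[s-o]* $\ n^{-1}(\log n)^{(2a+2s+1)/(2p)}+m^{-1}$;
- *[o-s]* $\ (\log n)^{-(p-s)/a}+(\log m)^{-(p-s)/a}$.

These are the rates of [16], now without the restrictions $p>1/2$ and $a>1$ in the ordinary smooth cases. In the case [s-s], which is left aside there, the minimax rate is $\Psi$ as well.

## 3. Adaptive estimation

The uniform density belongs to every ellipsoid. We first show that the risk of an estimator at this single point governs what it can achieve on all ellipsoids. We then choose the parameter $A$ from the data.

### Partially adaptive estimation knowing $\lambda$

**Theorem 3.1.** *Suppose that A1 and A2 hold, and let $A\ge1$. If an estimator satisfies $\mathbb E_{1,\varphi}\|\tilde f-1\|_\omega^2\le A/n$ for some $\varphi\in\mathcal E_\lambda^d$, then $\mathcal R(\tilde f;\gamma,\lambda)\ge c\,\Psi_A(\gamma,\lambda)$.*

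This matches Corollary 2.4 for every value of $A$.

**Corollary 3.2.** *For all $n,m,\lambda$ and every estimator $\tilde f$, there is a constant $A\ge1$ such that*
$$\mathcal R(\hat f_A;\gamma,\lambda)\le C\,\mathcal R(\tilde f;\gamma,\lambda)$$
*simultaneously for all $\gamma$ for which A1 and A2 hold.*

Now let $\mathcal G$ be any nonempty family of sequences $\gamma$ that satisfy A1 with the same $\omega$ and $\Gamma$. Define
$$A_*=n\inf_{\gamma\in\mathcal G}\Psi(\gamma,\lambda)\in[1,n],\qquad \Pi_{n,m}(\mathcal G,\lambda)=\sup_{\gamma\in\mathcal G}\frac{\Psi_{A_*}(\gamma,\lambda)}{\Psi(\gamma,\lambda)}.$$
We always have $1\le\Pi_{n,m}\le1+\log(n/A_*)$, because indices with $\Delta_k\ge n$ contribute $b_k$ to both $\rho_{A_*}$ and $\rho$. By Corollary 2.4, the estimator $\hat f_{A_*}$ loses at most a factor $C\Pi_{n,m}$ over $\mathcal G$. However, $A_*$ depends on $\lambda$.

### Fully adaptive estimation

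The rate $\Psi$ depends on $\lambda$ only through $\lambda_j\vee m^{-1}$. We estimate this monotone sequence by a max–min formula of the kind used in isotonic regression [1].

**Definition 3.3.** For $j\ge1$, let
$$\tilde\mu_j=\frac1m\vee\sup_{v\ge j}\ \min_{1\le u\le v}\ \frac1{v-u+1}\sum_{i=u}^v|\hat\varphi_i|^2 ,$$
and let $\hat\mu_j$ be the largest number $2^\ell/m$, $\ell\in\{0,1,\dots\}$, not exceeding $\tilde\mu_j$. For a sequence $\mu$ with values in $[1/m,1]$, put
$$Q(\gamma,\mu)=\sup_{k\ge1}\max\Big\{\min\Big(b_k,\frac1n\sum_{j=1}^k\frac{\omega_j}{\mu_j}\Big),\frac{b_k}{m\mu_k}\Big\}.$$
Finally, set $\hat A=n\inf_{\gamma\in\mathcal G}Q(\gamma,\hat\mu)$ and $\hat f_{\mathcal G}=\hat f_{\hat A}$.

The term $k=1$ shows that $\hat A\ge1$. The nonincreasing sequence $\hat\mu$ has only countably many possible values, so $\hat A$ is measurable. The estimator $\hat f_{\mathcal G}$ uses only the data, $\omega$ and $\mathcal G$.

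**Theorem 3.4.** *Suppose that A1 holds for every $\gamma\in\mathcal G$, and let $n,m\ge1$.*

*(i) For every $\gamma\in\mathcal G$,*
$$\mathcal R(\hat f_{\mathcal G};\gamma,\lambda)\le C\,\Psi_{A_*}(\gamma,\lambda)\le C\,\Pi_{n,m}(\mathcal G,\lambda)\,\Psi(\gamma,\lambda).$$

*(ii) If A2 also holds for every $\gamma\in\mathcal G$, then*
$$\inf_{\tilde f}\ \sup_{\gamma\in\mathcal G}\frac{\mathcal R(\tilde f;\gamma,\lambda)}{\Psi(\gamma,\lambda)}\ge c\,\Pi_{n,m}(\mathcal G,\lambda),$$
*where the infimum extends over all estimators, including those that depend on $\lambda$, $r$ and $d$.*

For the largest possible family, the price is governed by one number:
$$L(\omega,\lambda)=\sup_{k\ge1}\frac{\Delta_k\log\Delta_k}{V_k}.$$

**Corollary 3.5.** *Under A1, we have $\mathcal R(\hat f_1;\gamma,\lambda)\le C(1+L)\Psi(\gamma,\lambda)$ for all $n,m\ge1$.*

*Conversely, assume A2(i) and $\Gamma\ge2$, and let $\mathcal G_{\rm all}$ consist of all $\gamma$ satisfying A1 and A2(ii). Then*
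$$\sup_{n,m\ge1}\Pi_{n,m}(\mathcal G_{\rm all},\lambda)=1+L .$$
*Thus an estimator that is minimax up to a constant, uniformly over $\mathcal G_{\rm all}$ and over $n,m$, exists if and only if $L<\infty$. In that case $\hat f_1$ is such an estimator.*

### Conclusion

The price of adaptation over $\mathcal G$ is of order $\Pi_{n,m}(\mathcal G,\lambda)$, and ignorance of $\lambda$ adds nothing to it. Corollary 3.5 shows that minimax adaptation cannot hold under A1 alone. It also shows that an estimator which is optimal for a given family must in general depend on that family.

Our results concern rates, and we make no claim about sharp constants or about the cost of computing $\hat A$. The upper bounds need only A1. We do not know whether A2(ii) can be removed from the lower bounds.

### Illustration: Estimation of derivatives (continued from Section 2)

**Proposition 3.6.** *(i) The estimator $\hat f_1$ attains the minimax rate for all $n,m\ge1$ in the cases [o-o], [s-o] and [o-s], and in the case [s-s] if $a\le1/4$. For super smooth errors, $L<\infty$ if and only if $a\le1/4$.*

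*(ii) Let $\omega\equiv1$. For $j\ne0$, let $\lambda_j=\exp(1-|j|^{2a})$ with $a>1/4$, and let $\gamma^{(p)}_j=\exp(|j|^{2p}-1)$. Take $\mathcal G=\{\gamma^{(p)}:p\ge p_0\}$ with $p_0>a$. Then, as $n\to\infty$ and uniformly in $m\ge n$,*
$$\Pi_{n,m}(\mathcal G,\lambda)\asymp(\log n)^{\nu/(2p_0)},\qquad \nu=\min(2a,\,4a-1).$$

Part (i) removes the loss in [16, Proposition 3.10] for the case [o-o] with $p-s\le a$. Part (ii) shows that beyond $a=1/4$ a loss occurs already within the classical super smooth scale, and it gives the exact order of that loss.

## Appendix: Proofs

### A.1. Proofs of Section 2

#### Lower bounds

Let $P$ and $P'$ be laws with $I=\mathbb E_P(dP'/dP)^2<\infty$. For any complex statistic $T$ and numbers $z,z'$, the triangle and Cauchy–Schwarz inequalities give
$$|z-z'|\le(\mathbb E_{P'}|T-z'|^2)^{1/2}+(I\,\mathbb E_P|T-z|^2)^{1/2}.\tag{A.1}$$
This is the constrained risk inequality of [4]. If $I\le e$, it implies
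$$\mathbb E_P|T-z|^2+\mathbb E_{P'}|T-z'|^2\ge|z-z'|^2/4.\tag{A.2}$$
We fix $c_0=\min\{(r-1)/2,\ 1/(256\Gamma),\ 1/(16d)\}$.

**Proof of Theorem 2.1.** *The term $\rho$.* We use Assouad's method on a large subset of the cube. Fix $\varphi\in\mathcal E_\lambda^d$ and $k\ge1$. Put $\alpha=c_0\min(1,nb_k/V_k)$, $\theta_j^2=\alpha/(n\lambda_j)$ and
$$f^\sigma(x)=1+2\sum_{j=1}^k\sigma_j\theta_j\cos(2\pi jx),\qquad\sigma\in\{-1,1\}^k .$$
Then $\sum_{j=1}^k\gamma_j\theta_j^2\le\alpha V_k/(nb_k)\le c_0$. By A2(ii), the average of $\|f^\sigma-1\|_\infty$ over $\sigma$ is at most $1/8$. Hence $S=\{\sigma:\|f^\sigma-1\|_\infty\le1/2\}$ contains at least three quarters of the cube. For $\sigma\in S$ we have $f^\sigma\in\mathcal F_\gamma^r$ and $f^\sigma*\varphi\ge1/2$.

If $\sigma,\sigma'\in S$ differ only in coordinate $j$, the $\chi^2$-divergence between the corresponding densities of $Y$ is at most $16\theta_j^2|\varphi_j|^2\le1/n$. Thus $I\le e$, and by (A.2) the two mean squared errors of $\tilde f_j$ add up to at least $\theta_j^2$. For each $j$ there are at least $2^{k-2}$ such pairs. Summing over them and over $j$ gives
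$$\max_{\sigma\in S}\mathbb E_{f^\sigma,\varphi}\|\tilde f-f^\sigma\|_\omega^2\ge\frac14\sum_{j=1}^k\omega_j\theta_j^2=\frac{c_0}4\min(b_k,V_k/n).$$

*The term $\kappa$.* As in [19] and [16], we compare two pairs $(f,\varphi)$ with the same $g$. Here they differ by a phase. Take $\varphi\in\mathcal E_\lambda^d$ with $\varphi\ge1/2$, so that $|\varphi_j|\le1/2$ for $j\ne0$. Fix $j\ge1$ and put
$$\beta^2=\frac1{4d}\min\Big(1,\frac1{m\lambda_j}\Big),\qquad\theta^2=\frac{c_0}{\gamma_j}.$$
Let $\varphi'$ be obtained from $\varphi$ by multiplying the coefficients at $\pm j$ by $e^{\pm i\beta}$. Then $\|\varphi'-\varphi\|_\infty\le1/2$, so $\varphi'\in\mathcal E_\lambda^d$. Moreover, $\int(\varphi'-\varphi)^2/\varphi\le4d\lambda_j\beta^2\le1/m$.

The densities $f=1+2\theta\cos(2\pi j\,\cdot)$ and $f'=1+2\theta\cos(2\pi j\cdot-\beta)$ belong to $\mathcal F_\gamma^r$ and satisfy $f*\varphi=f'*\varphi'$. Hence $I\le e$. Since $|f_j-f'_j|^2\ge\theta^2\beta^2/2$, inequality (A.2) gives $\mathcal R(\tilde f;\gamma,\lambda)\ge c_0b_j\beta^2/16$.

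Taking suprema over $k$ and $j$ proves the theorem. ∎

#### Upper bound

The proof uses Lemmas A1 and A2, which follow it. Put $q_j=\varphi_j/\hat\varphi_j$ if $\hat w_j>0$, and $q_j=0$ otherwise.

**Proof of Theorem 2.3.** By symmetry it suffices to sum over $j\ge1$. Write $\hat f=\hat f_{\hat A}$ and $h_j=f_jq_j\mathbf 1\{j\in\hat J\}$, and use
$$|\hat f_j-f_j|^2\le2|h_j-f_j|^2+2|\hat f_j-h_j|^2 .$$
Let $\hat V_k=\sum_{j=1}^k\hat w_j$. By Lemma A1, $\mathbb E\hat V_k\le4V_k^\varphi$.

*Step 1: the error $h-f$.* We have
$$|h_j-f_j|^2\le|f_j|^2\big(|q_j-1|^2+\mathbf 1\{\hat w_j>0,\ j\notin\hat J\}\big).$$
For $j\le k$, the last event implies $\hat V_k>n$. Markov's inequality and Lemma A1 yield
$$\mathbb E\sum_{j\ge1}\omega_j|h_j-f_j|^2\le C_0\sum_{j\ge1}\omega_j|f_j|^2t_j+\sum_{j>k}\omega_j|f_j|^2+\frac{4FV_k^\varphi}n .$$

*Step 2: conditioning.* Let $\ell(B)$ be the level of the block $B$. Put $g_B=(g_j)_{j\in B}$, define $\hat g_B$ likewise, and let $W_B=\|\hat g_B\mathbf 1\{B\text{ kept}\}-g_B\|^2$. Then
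$$\sum_{j\ge1}\omega_j|\hat f_j-h_j|^2\le2\sum_B2^{\ell(B)}W_B .$$
Given the error sample, the blocks and the numbers $x_\ell$ are fixed. Every nonempty level has $2^\ell\le n$, so $x_\ell\le\min(D_B,2\log n)$ for its blocks. By Lemma A2, the conditional expectation of $\sum_B2^{\ell(B)}W_B$ is at most $C_0(S_1+S_2+S_3)$, where
$$S_1=\sum_B2^{\ell(B)}\min\Big(\|g_B\|^2,\frac{GD_B}n\Big),\quad S_2=\frac Gn\sum_B2^{\ell(B)}e^{-x_{\ell(B)}-D_B/(4G)},\quad S_3=\sum_B\frac{2^{\ell(B)}|B|}{n^2}.$$

Since $\sum_{j\in\hat J}\hat w_j\le n$, we have $S_3\le1/n$. Within a level the nominal lengths are distinct positive integers, so $\sum e^{-D_B/(4G)}\le4G$ over that level. Also
$$\sum_{\ell\in\mathbb Z}2^\ell e^{-x_\ell}=\sum_{2^\ell\le\hat A}2^\ell+\sum_{2^\ell>\hat A}\hat A^22^{-\ell}\le4\hat A .$$
Hence $S_2\le16G^2\hat A/n$.

*Step 3: the term $S_1$.* Call a block *central* if it contains an index $j\le k$ with $|q_j|\le2$.

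In a noncentral block, each index has either $|q_j|>2$, in which case $|q_j|\le2|q_j-1|$, or else $|q_j|\le2$ and $j>k$. Since $\hat w_j|g_j|^2=\omega_j|f_j|^2|q_j|^2$, the noncentral blocks contribute to $S_1$ at most
$$4\sum_{j\ge1}\omega_j|f_j|^2|q_j-1|^2+4\sum_{j>k}\omega_j|f_j|^2 .$$
The expectation of the first sum is controlled by Lemma A1.

A central block has $2^{\ell(B)}\le4\Delta_k^\varphi$. Let $N_\ell=|\hat J_\ell\cap[1,k]|$, and suppose that exactly $i+1$ blocks of level $\ell$ meet $[1,k]$. The first $i$ of them are complete and lie in $[1,k]$, so $(2^i-1)D_\ell\le N_\ell$. The total nominal length of the $i+1$ blocks is therefore $(2^{i+1}-1)D_\ell\le2N_\ell+D_\ell$. It follows that
$$\sum_{B\text{ central}}2^{\ell(B)}D_B\le2\hat V_k+\sum_{2^\ell\le4\Delta_k^\varphi}2^\ell D_\ell\le2\hat V_k+8\Delta_k^\varphi\Big(1+2\log_+\frac{4\Delta_k^\varphi}{\hat A}\Big).$$
Multiply by $G/n$ and take expectations. Using $\Delta_k^\varphi\le V_k^\varphi$ and $G,\hat A\ge1$, the three steps give the theorem. ∎

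We will use repeatedly that a mean of $N$ independent centered variables of modulus at most $2$ has fourth absolute moment at most $C_0/N^2$. The first lemma is essentially due to Neumann [19].

**Lemma A1.** *We have $\mathbb E|q_j|^2\le4$ and $\mathbb E|q_j-1|^2\le C_0t_j$.*

*Proof.* Let $\delta=|\hat\varphi_j-\varphi_j|$, so that $\mathbb E\delta^2\le1/m$ and $\mathbb E\delta^4\le C_0/m^2$. If $\hat w_j>0$, then $|q_j-1|^2=\delta^2/|\hat\varphi_j|^2\le m\delta^2$. So in all cases
$$|q_j|^2\le2+2m\delta^2,\qquad|q_j-1|^2\le1+m\delta^2 .$$
This proves the first claim, and the second when $m|\varphi_j|^2<4$.

Suppose now that $m|\varphi_j|^2\ge4$. On $\{\delta\le|\varphi_j|/2\}$ we have $\hat w_j>0$ and $|q_j-1|^2\le4\delta^2/|\varphi_j|^2$. On the complement, $1\le4\delta^2/|\varphi_j|^2$. Thus $|q_j-1|^2\le4\delta^2(1+m\delta^2)/|\varphi_j|^2$ everywhere, and we take expectations. ∎

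**Lemma A2.** *Let $B$ be a fixed set of $N\le D$ frequencies, and let $0\le x\le\min(D,2\log n)$. Put $\tau=(104D+8x\|\hat T_B\|)/n$ and $W=\|\hat g_B\mathbf 1\{\|\hat g_B\|^2\ge4\tau\}-g_B\|^2$. Then*
$$\mathbb EW\le C_0\Big\{\min\Big(\|g_B\|^2,\frac{GD}n\Big)+\frac Gne^{-x-D/(4G)}+\frac N{n^2}\Big\}.$$

*Proof.* Let $Z=\|\hat g_B-g_B\|$. Suppose first that $Z^2\le\tau$. If the block is kept, then $\|g_B\|\ge\sqrt\tau\ge Z$. If it is not, then $\|g_B\|\le3\sqrt\tau$. If instead $Z^2>\tau$, then $W\le9Z^2$ in either case. Therefore
$$W\le9\min(\|g_B\|^2,\tau)+18(Z^2-\tau/2)_+ .\tag{A.3}$$

Let $T_B=(g_{j-j'})_{j,j'\in B}$ and $v=\|T_B\|$. Since $u^*T_Bu=\int|\sum_ju_je^{2\pi ijy}|^2g(y)\,dy$, we have $1\le v\le G$. Let $\zeta$ be the Frobenius norm of $\hat T_B-T_B$ divided by $N$. By Jensen's inequality, $\mathbb E\zeta\le n^{-1/2}$ and $\mathbb E\zeta^4\le C_0/n^2$. As $|\,\|\hat T_B\|-v|\le N\zeta$, we get $\mathbb E\tau\le C_0GD/n$. This bounds the first term of (A.3).

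For the second term, put $y_0=x+D/(4v)$. Then
$$n\tau/2\ge50N+4vy_0-N(4x\zeta-1)_+ ,\qquad \mathbb E(4x\zeta-1)_+\le\mathbb E(4x\zeta)^4\le C_0/n .\tag{A.4}$$

We now use Bousquet's inequality [2]. For a countable class of centered real functions $h$ with $|h|\le\beta$ and variance at most $v$, it states that $S=\sup_h\sum_{i=1}^nh(Y_i)$ satisfies
$$\mathbb P\big(S\ge\mathbb ES+\sqrt{2t(nv+2\beta\,\mathbb ES)}+\beta t/3\big)\le e^{-t},\qquad t>0 .$$
Take the functions $y\mapsto\operatorname{Re}\sum_{j\in B}\bar u_j(e^{-2\pi ijy}-g_j)$, with $u$ in a countable dense subset of the unit sphere. Their variances are at most $v$, and we have $S=nZ$, $\beta=2\sqrt N$ and $\mathbb EZ\le\sqrt{N/n}$. So, with probability at least $1-e^{-t}$,
$$Z\le2\sqrt{N/n}+\sqrt{2vt/n}+\tfrac83\sqrt N\,t/n .$$
For $t\le\sqrt n$, this implies $nZ^2\le50N+4vt$. Integrating the tail and using $Z^2\le4N$, we obtain
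$$\mathbb E(nZ^2-50N-4vy_0)_+\le4ve^{-y_0}+4nNe^{-\sqrt n}\le4Ge^{-x-D/(4G)}+C_0N/n .$$
Together with (A.3) and (A.4), this proves the lemma. ∎

**Proof of Corollary 2.4.** Let $f\in\mathcal F_\gamma^r$ and $\varphi\in\mathcal E_\lambda^d$. Then $F\le r$ and $G\le\|f\|\,\|\varphi\|\le(\Gamma rd\Lambda)^{1/2}$. Apply Theorem 2.3 with $k$ a minimizer in (2.1). Its two sums are at most $rb_{k+1}$ and $rd\kappa$, respectively. Moreover, $V_k^\varphi\le dV_k$, $\Delta_k^\varphi\le d\Delta_k$, and
$$\log_+(\Delta_k^\varphi/\hat A)\le\log d+\log_+(\Delta_k/A)+\log_+(A/\hat A).$$
For every constant $A\ge1$ and every $\hat A$ as in Definition 2.2, we therefore have
$$\mathbb E\|\hat f_{\hat A}-f\|_\omega^2\le C\big\{\Psi_A\cdot\big(1+\mathbb E\log_+(A/\hat A)\big)+\mathbb E\hat A/n\big\}.\tag{A.5}$$
Taking $\hat A=A$ gives the first claim.

Now let $A=n\Psi$. If $\Delta_k\le A$, then $H_k(A)=V_k$. Otherwise $V_k/n>\rho$, which forces $b_k\le\rho$. Hence $\rho_A=\rho$. ∎

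#### Illustration: Estimation of derivatives

**Proof of Proposition 2.6.** Part (ii) of A2 follows from the criterion stated after it. For part (i), the Salem–Zygmund inequality on dyadic intervals provides signs for which $\sum_{j\ge1}\sigma_j\lambda_j^{1/2}\cos(2\pi jx)$ is bounded. Adding a small multiple of this function to $1$ gives the required density.

For ordinary smooth errors, $V_k\asymp k^{2a+2s+1}$. The terms $b_k$ and $V_k/n$ cross at $k\asymp n^{1/(2p+2a+1)}$ in case [o-o], and at $k\asymp(\log n)^{1/(2p)}$ in case [s-o]. In case [o-o], the supremum defining $\kappa$ has the order of its value at $j=1$ or at $j\asymp m^{1/(2a)}$. In case [s-o], the sequence $b_j/\lambda_j$ is bounded, so $\kappa\asymp1/m$.

In case [o-s], for large $n$, we have $H_k(1)/n\le n^{-1/3}$ at $k=\lfloor(\frac12\log n)^{1/(2a)}\rfloor$, and $V_k/n\ge1$ at $k=\lceil(2\log n)^{1/(2a)}\rceil$. Hence
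$$\rho\asymp\rho_1\asymp(\log n)^{-(p-s)/a}.\tag{A.6}$$
The same two choices, with $m$ in place of $n$, give the order of $\kappa$. ∎

### A.2. Proofs of Section 3

#### Partially adaptive estimation

**Proof of Theorem 3.1.** Put $u_j=\min\{b_j,\,n^{-1}w_j\log_+(w_j/A)\}$. Since $b$ is nonincreasing and $\Delta_k=w_j$ for some $j\le k$, we have $\rho_A\le\rho+\sup_ju_j$. In view of Theorem 2.1, it suffices to show that $\mathcal R(\tilde f;\gamma,\lambda)\ge cu_j$ for each $j$.

Let $y=w_j/A$ and $y_1=16/c_0^2$. If $b_j\le w_j/n$ or $y\le y_1$, then
$$u_j\le(\log y_1)\min(b_j,w_j/n)\le\rho\log y_1 ,$$
and Theorem 2.1 applies.

Otherwise $u_j\ge w_j/n$. Put $\theta^2=c_0u_j/\omega_j$ and $f=1+2\theta\cos(2\pi j\,\cdot)$. Since $\gamma_j\theta^2\le c_0$, we have $f\in\mathcal F_\gamma^r$. For $P=\mathbb P_{1,\varphi}$ and $P'=\mathbb P_{f,\varphi}$,
$$I=(1+2\theta^2|\varphi_j|^2)^n\le\exp(2dc_0nu_j/w_j)\le y^{1/2}.$$
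The hypothesis on $\tilde f$ now gives
$$I\,\mathbb E_P|\tilde f_j|^2\le\frac{y^{1/2}A}{n\omega_j}=\frac{w_j}{y^{1/2}n\omega_j}\le\frac{\theta^2}4 .$$
By (A.1), $\mathbb E_{P'}|\tilde f_j-\theta|^2\ge\theta^2/4$. Thus $\mathcal R(\tilde f;\gamma,\lambda)\ge c_0u_j/4$. ∎

**Proof of Corollary 3.2.** Fix $\varphi\in\mathcal E_\lambda^d$ and put $A=\max(1,n\,\mathbb E_{1,\varphi}\|\tilde f-1\|_\omega^2)$. If $A=\infty$, there is nothing to prove. Otherwise Theorem 3.1 gives $\mathcal R(\tilde f;\gamma,\lambda)\ge c\Psi_A$. Since $1\in\mathcal F_\gamma^r$ and $\Psi_A\ge1/n$, we also have $\mathcal R(\tilde f;\gamma,\lambda)\ge cA/n$. Corollary 2.4 concludes the proof. ∎

#### Fully adaptive estimation

**Proof of Theorem 3.4.** (i) Apply (A.5) with $A=A_*$, and use Lemma A3 below together with $A_*/n\le\Psi(\gamma,\lambda)$.

(ii) Let $t=\sup_{\gamma\in\mathcal G}\mathcal R(\tilde f;\gamma,\lambda)/\Psi(\gamma,\lambda)$, which we may assume to be finite. Put $t'=t\vee1$. Theorem 2.1 gives $t'\le Ct$.

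Since the uniform density lies in every ellipsoid, $\mathbb E_{1,\varphi}\|\tilde f-1\|_\omega^2\le t'A_*/n$ for all $\varphi\in\mathcal E_\lambda^d$. Theorem 3.1 then yields $\Psi_{t'A_*}(\gamma,\lambda)\le Ct\,\Psi(\gamma,\lambda)$ for every $\gamma\in\mathcal G$. Finally, $H_k(A_*)\le H_k(t'A_*)+V_k\log t'$, and so
$$\Psi_{A_*}\le\Psi_{t'A_*}+t'\Psi\le Ct\,\Psi .$$
Thus $\Pi_{n,m}\le Ct$. ∎

**Lemma A3.** *For every $\varphi\in\mathcal E_\lambda^d$, the statistic of Definition 3.3 satisfies $\mathbb E\hat A\le CA_*$ and $\mathbb E\log_+(A_*/\hat A)\le C$.*

*Proof.* Let $\mu_j=\lambda_j\vee m^{-1}$. Then $\kappa=\sup_kb_k/(m\mu_k)$. If $\lambda_k\ge1/m$, then $\mu_j=\lambda_j$ for all $1\le j\le k$. If $\lambda_k<1/m$, then $b_k\le\kappa$. It follows that $Q(\gamma,\mu)=\Psi(\gamma,\lambda)$.

Put $K_1=1\vee\sup_j\mu_j/\hat\mu_j$ and $K_2=1\vee\sup_j\hat\mu_j/\mu_j$. By the form of $Q$, we have $A_*/K_2\le\hat A\le K_1A_*$. So it suffices to bound $\mathbb EK_1$ and $\mathbb EK_2$.

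Let $\xi_i=m|\hat\varphi_i-\varphi_i|^2$. Let $M_J$ be the supremum of the averages of $\xi$ over finite integer intervals containing $J$. By Lemma A4 below, $\mathbb EM_J^2\le C$ for all $J$. The sets
$$E_\ell=\{j\ge1:2^\ell\le m\mu_j<2^{\ell+1}\},\qquad\ell\ge0,$$
are intervals, and they are finite for $\ell\ge1$. The sums below run over the nonempty ones.

Let $J_\ell=\min E_\ell$. For $v\ge j\in E_\ell$, choose $u=J_\ell$ in Definition 3.3 and use $|\hat\varphi_i|^2\le2d\lambda_i+2\xi_i/m$. This gives $m\tilde\mu_j\le4d2^\ell+2M_{J_\ell}$. Hence
$$K_2\le4d+2\sum_{\ell\ge0}2^{-\ell}M_{J_\ell},$$
and $\mathbb EK_2\le C$.

For $\ell\ge1$, let $J'_\ell=\max E_\ell$. For $j\in E_\ell$, choose $v=J'_\ell$ and use $|\hat\varphi_i|^2\ge\lambda_i/(2d)-\xi_i/m$. This gives $m\tilde\mu_j\ge2^\ell/(2d)-M_{J'_\ell}$.

If $M_{J'_\ell}\le2^\ell/(4d)$, then $\mu_j/\tilde\mu_j\le8d$. Otherwise $\tilde\mu_j\ge1/m$ yields $\mu_j/\tilde\mu_j\le2^{\ell+1}\le32d^22^{-\ell}M_{J'_\ell}^2$. On $E_0$ the ratio is at most $2$. Since $\hat\mu_j\ge\tilde\mu_j/2$, we obtain
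$$K_1\le16d+64d^2\sum_{\ell\ge1}2^{-\ell}M_{J'_\ell}^2 ,$$
and $\mathbb EK_1\le C$. ∎

**Lemma A4.** *For every $J\in\mathbb Z$, we have $\mathbb EM_J^2\le C_0\|\varphi\|^2$.*

*Proof.* Put $\eta_h(j)=e^{-2\pi ij\varepsilon_h}-\varphi_j$. For a finite interval $I$, the average of $\xi$ over $I$ is the sum of a diagonal part, which is at most $4$, and of
$$U_I=\frac2m\sum_{h<h'}\operatorname{Re}K_{hh'},\qquad K_{hh'}=\frac1{|I|}\sum_{j\in I}\eta_h(j)\overline{\eta_{h'}(j)} .$$
The summands of $U_I$ are centered and uncorrelated. Hence
$$\mathbb EU_I^2\le2\,\mathbb E|K_{12}|^2=\frac2{|I|^2}\sum_{j,j'\in I}|\Sigma_{jj'}|^2,\qquad\Sigma_{jj'}=\varphi_{j-j'}-\varphi_j\bar\varphi_{j'} .$$
In the positive semidefinite order, $0\le\Sigma\le(\varphi_{j-j'})_{j,j'\in I}$. So the squared Frobenius norm of $\Sigma$ is at most $\sum_{j,j'\in I}|\varphi_{j-j'}|^2\le|I|\,\|\varphi\|^2$. Thus $\mathbb EU_I^2\le2\|\varphi\|^2/|I|$.

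Any interval containing $J$ lies in some $I_t=\{j:|j-J|<2^t\}$, $t\ge0$, that is at most four times as long. As $\xi\ge0$, we get $M_J\le4\sup_t(4+|U_{I_t}|)$. Therefore
$$\mathbb EM_J^2\le32\Big(16+\sum_{t\ge0}\mathbb EU_{I_t}^2\Big)\le C_0\|\varphi\|^2 ,$$
where we used $\|\varphi\|\ge1$. ∎

**Proof of Corollary 3.5.** For $A\ge1$ we have $H_k(A)\le(1+L)V_k$, so $\Psi_A\le(1+L)\Psi$. This gives $\Pi_{n,m}\le1+L$ and, with Corollary 2.4, the first claim.

For the converse, fix $k\ge2$. Choose $n$ so large that $\beta:=H_k(1)/n\le1$ and $\beta\sum_{j=2}^k\omega_j^{-1}\le1/2$, and take $m\ge n/\lambda_k$. Define $\gamma$ through $b$ as follows. Set $b_1=1$ and $b_2=\dots=b_k=\beta$. Let $(b_j)_{j>k}$ be positive and nonincreasing, with $b_j\le1/n$ and $\sum_{j>k}b_j/\omega_j\le1/2$.

Then $\sum_{j\ge1}\gamma_j^{-1}\le2$, so $\gamma\in\mathcal G_{\rm all}$. Moreover, $\kappa\le1/n$, $\Psi\le V_k/n$ and $\Psi_1\ge H_k(1)/n$. The same construction with $k=1$ gives a member of $\mathcal G_{\rm all}$ with $\Psi=1/n$, so $A_*=1$. Hence $\Pi_{n,m}\ge H_k(1)/V_k$, and the supremum of this over $k$ is $1+L$. The final assertion follows from Theorem 3.4(ii). ∎

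#### Illustration: Estimation of derivatives

**Proof of Proposition 3.6.** (i) For ordinary smooth errors, $V_k\asymp k\Delta_k$ and $\log\Delta_k=O(\log(k+1))$, so $L<\infty$.

For super smooth errors, $V_k\asymp\Delta_kk^{(1-2a)_+}$. Indeed, the last $\lceil k^{1-2a}\rceil$ terms of the sum are comparable, up to halving their number, and the earlier terms decay geometrically on this scale. Also $\log\Delta_k\asymp k^{2a}$ for large $k$. Therefore
$$H_k(1)/V_k\asymp k^{\nu_+},\qquad\nu=\min(2a,4a-1).\tag{A.7}$$
So $L<\infty$ exactly when $a\le1/4$. Corollary 3.5 now covers every case except [o-s] with $a>1/4$, which follows from (A.6) and Corollary 2.4.

(ii) Since $m\ge n$ and $\gamma_j\ge1$, we have $\kappa\le\rho$. Letting $p\to\infty$ shows that $A_*=1$.

For the upper bound, put $K=(1+\log n)^{1/(2p_0)}$. For $k>K$ and all $p\ge p_0$, we have $b_k\le1/n\le\Psi$. For $k\le K$, (A.7) gives $H_k(1)\lesssim K^\nu V_k$. Thus $\Pi_{n,m}\lesssim K^\nu$.

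For the lower bound, let $k=\lfloor(\frac12\log n)^{1/(2p_0)}\rfloor$ and $H=H_k(1)$. Because $a<p_0$, we have $\log H=o(\log n)$. Define $p$ by $k^{2p}=1+\log(n/H)$. For large $n$ we have $p\ge p_0$ and $b_k=H/n$, so $\Psi_1(\gamma^{(p)},\lambda)\ge H/n$.

Put $h=\lfloor(\nu/p_0)k^{1-2p_0}\log k\rfloor$, which is $o(k)$. Then
$$(k+h+1)^{2p}-k^{2p}\ge p_0k^{2p_0-1}(h+1)\ge\nu\log k ,$$
so $b_{k+h+1}\le k^{-\nu}H/n$. On the other hand,
$$(k+h)^{2a}-k^{2a}=O(k^{2a-2p_0}\log k)=o(1),$$
so $V_{k+h}\asymp V_k\asymp k^{-\nu}H$. By (2.1), $\Psi(\gamma^{(p)},\lambda)\lesssim k^{-\nu}H/n$. Hence $\Pi_{n,m}\gtrsim k^\nu$. ∎
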